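# Sharp harmonic measure and capacity estimates for rational lemniscates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouliasis and Ransford proved a reflection principle for the harmonic measure of rational lemniscates and estimated the capacity of a component in terms of the residue at its pole. We show that the reflection principle characterizes lemniscates among arbitrary open sets, and we give a sharp inequality that replaces it on a single component. This yields the best constant in the capacity estimate, which is a theta function. For each fixed degree we find the exact order of growth of the constant. We also prove a bound in terms of the residues alone, with the best possible exponent, which is the correct form of an inequality asked about by Younsi.

## 1. Known and new results

We write $\omega_z^A$ for harmonic measure and $\operatorname{cap}$ for logarithmic capacity. Let $\mathcal S$ be the class of univalent functions $f(w)=w+\cdots$ on the unit disc $\mathbb D$, and let $k(w)=w/(1-w)^2$.

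A rational function $R(z)=\sum_{i=1}^d a_i/(z-p_i)$ of degree $d$ is *$d$-good* if $\{|R|<1\}$ is connected and bounded by $d$ disjoint analytic Jordan curves. This holds if all critical values lie in $\mathbb D$. Let $K_i$ be the component of $\{|R|\ge1\}$ containing $p_i$.

For $0<\rho<1$, call $p_i$ *$\rho$-univalent* if $R$ is injective on the component $U_i$ of $\{|R|>\rho\}$ containing $p_i$. This holds if all critical values lie in $\rho\mathbb D$. Put
$$\Lambda_d(\rho)=\sup\{\operatorname{cap}(K_i)/|a_i| : R\text{ is $d$-good and $p_i$ is $\rho$-univalent}\}.$$

### Previous results

**Reflection.** Pouliasis and Ransford [PR, Theorem 3.1] proved that a rational function with poles $p_i$ and zeros $\zeta_j$ satisfies
$$\sum_i\omega_{p_i}^{\{|R|>1\}}=\sum_j\omega_{\zeta_j}^{\{|R|<1\}}.$$
Their converse [PR, Theorem 3.2] assumes analytic boundary curves and a given proper holomorphic map. Lazebnik, Parisé and Younsi [LPY] characterized rational lemniscates by three conditions:

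- the set is a *lemniscate graph* (a finite embedded graph with all vertex degrees even);
- the sums of harmonic measures of adjacent faces agree on their common boundary;
- these sums give integer mass to each boundary component of each face.

**Capacity.** By [PR, Theorems 4.1 and 4.4],
$$|a_i|\le\operatorname{cap}(K_i)\le\frac{|a_i|}{(1-\rho^2)(1-\rho)^4}\tag{1}$$
when $R$ maps a neighbourhood of $K_i$ injectively over $\{|w|\ge\rho\}$. I know of no published improvement of the upper bound, although Koebe's growth theorem immediately gives the better constant $(1-\rho)^{-2}$. For polynomials, Jatar and Ng [JN] solved the different problem of comparing a univalent component with the whole lemniscate.

Younsi asked whether $\operatorname{cap}(K_i)\le C(d)|a_i|$ for all $d$-good $R$. A counterexample for $d=3$ is given in [PR, Theorem 4.6]. The known bound not involving $\rho$ is
$$\operatorname{diam}K_i\le C_0\sum_j|a_j|,\tag{2}$$
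with $C_0$ absolute. It follows from the estimate $\gamma(\{|R|\ge1\})\le C\sum|a_j|$ for analytic capacity ([T, Proposition 4.16], [PR, (1.2)]), because $\operatorname{diam}\le4\gamma$ for continua.

### New results

**Theorem 1.** *Let $A,B\subset\hat{\mathbb C}$ be disjoint nonempty open sets. Take finitely many points $p_i\in A$ and $\zeta_j\in B$, at least one in each component, and weights $\alpha_i,\beta_j>0$ with $\sum\alpha_i=\sum\beta_j$. Then*
$$\sum\alpha_i\omega^A_{p_i}=\sum\beta_j\omega^B_{\zeta_j}\tag{3}$$
*if and only if, for some real $c$, the function*
$$u(z)=c+\sum\beta_j\log|z-\zeta_j|-\sum\alpha_i\log|z-p_i|$$
*satisfies $A\subset\{u>0\}$ and $B\subset\{u<0\}$, with both set differences polar. (Terms for a point at $\infty$ are omitted.)*

For integer weights, $u=\log|R|$ with $R$ rational. So the converse of the reflection principle needs no boundary regularity, graph structure or integrality condition.

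Our central result is a sharp comparison of the two harmonic measures of a single component, together with its consequence for capacity. Define
$$\Psi_\rho(s)=s+\frac4\pi\sum_{n\ge1}\frac{\rho^n\sin n\pi s}{n(1+\rho^{2n})},\qquad \Lambda(\rho)=\Big(\sum_{n\ge0}\rho^{n(n+1)}\Big)^4 .$$

**Theorem 2.** *Let $R$ be $d$-good and let $p_i$ be $\rho$-univalent.*

*(a) For every $\zeta\notin U_i$, in particular every zero of $R$, and every Borel set $E\subset\partial K_i$,*
$$\omega_\zeta^{\hat{\mathbb C}\setminus K_i}(E)\le\Psi_\rho\big(\omega_{p_i}^{\operatorname{int}K_i}(E)\big).$$

*(b) $\operatorname{cap}(K_i)\le\Lambda(\rho)|a_i|$.*

*(c) For every $\rho$, these are the best bounds independent of $d$. In particular, $\lim_{d\to\infty}\Lambda_d(\rho)=\Lambda(\rho)$.*

As $\rho\to1$ we have $\Lambda(\rho)\sim\frac{\pi^2}{16}(1-\rho)^{-2}$. In fixed degree the exponent drops to $1$, compared with $5$ in (1).

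**Theorem 3.** *We have $\Lambda_2(\rho)=1/(1-\rho^2)$. For every $d\ge2$,*
$$\frac1{1-\rho^2}\le\Lambda_d(\rho)\le\frac{e^{23d}}{1-\rho},\qquad \liminf_{\rho\to1}\,(1-\rho)\Lambda_d(\rho)\ge2^{d-4}.$$

Thus both the order $(1-\rho)^{-1}$ and the exponential dependence on $d$ are correct. Younsi's question has a negative answer in every degree $d\ge2$. The following strengthening of (2) holds instead.

**Theorem 4.** *There is an absolute constant $C$ such that every $d$-good $R$ satisfies*
$$\operatorname{cap}(K_i)\le\max_{z\in K_i}|z-p_i|\le C\,|a_i|^{1/d}\Big(\sum_j|a_j|\Big)^{1-1/d}.$$
*For each $d\ge2$, the capacity bound fails if $1/d$ is replaced by a larger number, even if $C$ may depend on $d$.*

We do not determine the exact value of $\Lambda_d(\rho)$ for $d\ge3$.

## 2. Proof of Theorem 1

Let $g_A=\sum\alpha_iG_A(\cdot,p_i)$, where $G_A$ is the Green function. We use its standard extension to the sphere (see [ST, §II.4]; this representation is also the starting point of [BEL]). The extension is nonnegative, subharmonic off the $p_i$, positive on $A$, and zero outside $A$ except on a polar set. As distributions on $\hat{\mathbb C}$,
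$$\Delta g_A=2\pi\sum\alpha_i(\omega^A_{p_i}-\delta_{p_i}).$$
Define $g_B$ likewise. By Weyl's lemma, (3) holds if and only if $g_A-g_B=u$ almost everywhere for some $c$.

Suppose this holds. Since $g_Ag_B=0$ almost everywhere, $g_A=u^+$ almost everywhere. Both sides are subharmonic off the $p_i$, so they agree everywhere. Hence $A\subset\{u>0\}$ with polar difference. The same argument applies to $B$.

Conversely, assume the stated inclusions. Then $u-g_A$ is bounded and harmonic on $A$, with boundary values zero outside a polar set. It therefore vanishes on $A$, so $g_A=u^+$ almost everywhere. Likewise $g_B=u^-$ almost everywhere, and (3) follows. ∎

## 3. Proof of Theorem 2

If $p_i$ is $\rho$-univalent, the inverse of $\rho/R:U_i\to\mathbb D$ is $p_i+(a_i/\rho)f$ for some $f\in\mathcal S$. Thus
$$K_i=p_i+(a_i/\rho)f(\rho\overline{\mathbb D}).\tag{4}$$

For $f\in\mathcal S$ and $0<r<1$, let $\nu_r$ and $\mu_r$ be the harmonic measures of the interior and exterior of the curve $f(r\partial\mathbb D)$, at $0$ and $\infty$ respectively. Let $c(r)=\operatorname{cap}f(r\overline{\mathbb D})$.

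**Proposition 5.** *For every $f\in\mathcal S$:*

*(i) $\mu_r(E)\le\Psi_r(\nu_r(E))$ for all Borel sets $E$.*

*(ii) The function $c(r)/(r\Lambda(r))$ is nonincreasing and at most $1$. It is identically $1$ for $f=k$.*

Parts (a) and (b) of Theorem 2 follow from this and (4). For (a), first send $\zeta$ to $\infty$ by a Möbius map. Part (ii) is a sharp reverse form of the Schwarz lemma of [BMMPR], which says that $c(r)/r$ is nondecreasing.

The proof of (i) adapts Baernstein's argument for ring domains. We use his theorem ([B]; [D, Chapter 7]) that if $u$ is continuous on $\overline{\mathbb D}$ and subharmonic in $\mathbb D$, then
$$u^*(se^{i\theta})=\sup_{|F|=2\theta}\int_Fu(se^{it})\,dt\qquad(0<s\le1,\ 0\le\theta\le\pi)$$
is continuous, and is subharmonic in the open upper half-disc.

*Proof.* Let $g_r$ be the Green function of the exterior of the curve, with pole at $\infty$. It extends harmonically across the curve. In the parametrization $f(re^{i\theta})$,
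$$d\nu_r=\frac{d\theta}{2\pi},\qquad d\mu_r=h_r(\theta)\frac{d\theta}{2\pi},\qquad h_r(\theta)=r\,\partial_s\, g_r(f(se^{i\theta}))\big|_{s=r}.$$

**Step 1: the Koebe function.** On $r\le|w|\le1/r$ consider
$$\log\frac{|k(w)|}r-\sum_{n\ge1}\frac{2r^{2n}}{n(1+r^{2n})}\operatorname{Re}(w^n+w^{-n}).$$
This is invariant under $w\mapsto1/w$, so it is a function of $k(w)$. It vanishes on $|w|=r$, because $\log|k(w)/w|=2\sum\operatorname{Re}w^n/n$. Hence it equals $g_r\circ k$. Letting $w\to1$ gives
$$\frac{\operatorname{cap}k(r\overline{\mathbb D})}r=\exp\sum_{n\ge1}\frac{4r^{2n}}{n(1+r^{2n})}=\prod_{m\ge1}\Big(\frac{1-r^{4m}}{1-r^{4m-2}}\Big)^4=\Lambda(r),$$
where the last equality is Gauss's identity.

Differentiation shows that for $f=k$ the density $h_r$ is
$$\tilde h_r(\theta)=1+4\sum_{n\ge1}\frac{r^n\cos n\theta}{1+r^{2n}} .$$
Thus $\Psi_r(s)=\frac1{2\pi}\int_{-\pi s}^{\pi s}\tilde h_r$. In particular, $\Psi_r$ is increasing on $[0,1]$.

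**Step 2: proof of (i).** Let $\phi$ map the exterior of $f(r\overline{\mathbb D})$ conformally onto $\mathbb D$, with $\phi(z)\sim c(r)/z$ at $\infty$. The set $X=\phi(\hat{\mathbb C}\setminus f(\mathbb D))$ is a continuum containing $0$. Define
$$u=0\ \text{ on }X,\qquad u(\phi(f(w)))=\log(1/|w|)\ \text{ for } r\le|w|<1.$$
Then $u$ is continuous, nonnegative and subharmonic. It is harmonic off $X$ and equals $L=\log(1/r)$ on the unit circle. The map $\phi$ carries $\mu_r$ to $dt/2\pi$ and $\nu_r$ to $\partial_su(e^{it})\,dt/2\pi$, where $\partial_s$ is the radial derivative.

Let $v$ be the same function for $f=k$. Its zero set is a segment $[-x,0]$. Hence $V(se^{i\theta})=\int_{-\theta}^\theta v(se^{it})\,dt$ is harmonic in the open upper half-disc. We claim that $u^*\le V$.

Fix $\varepsilon>0$ and consider the subharmonic function $W=u^*-V-\varepsilon\theta$. It is at most $0$ for $\theta=0$ and for $s=1$, and its upper limit at the origin is at most $0$. If $W$ were positive somewhere, it would attain a positive maximum at a point $-s$ with $0<s<1$. There are two cases.

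- Suppose $s\le\max_X|z|$. Then $u$ vanishes somewhere on $|z|=s$, so $u^*(-s)-u^*(se^{i\theta})=o(\pi-\theta)$. Since $V$ is nondecreasing in $\theta$, we get $W(se^{i\theta})>W(-s)$ for $\theta$ near $\pi$.
- Suppose $s>\max_X|z|$. Then $u^*(-s)=2\pi(L+\log s)$. The function $V(-s)$ is convex in $\log s$ and equals $2\pi(L+\log s)$ near $s=1$, so it is at least that large everywhere. Hence $W(-s)<0$.

Both cases are contradictory. Letting $\varepsilon\to0$ proves the claim.

So whenever $|F|=2\theta$ we have $\int_Fu(se^{it})\,dt\le\int_{-\theta}^\theta v(se^{it})\,dt$, with equality at $s=1$. Differentiating at $s=1$ gives
$$\frac1{2\pi}\int_F\partial_su(e^{it})\,dt\ \ge\ \frac1{2\pi}\int_{-\theta}^\theta\partial_sv(e^{it})\,dt=:\sigma .$$
Take $F$ to be the set of arguments of $\phi(E)$. Then $\mu_r(E)=\theta/\pi$ and $\nu_r(E)\ge\sigma$.

For the Koebe function, the arc $|t|\le\theta$ corresponds to the symmetric arc about $k(r)$ of interior harmonic measure $\sigma$. By Step 1, $\theta/\pi=\Psi_r(\sigma)$. Since $\Psi_r$ is increasing, (i) follows.

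**Step 3: proof of (ii).** Let $h^\#$ be the symmetric decreasing rearrangement of $h_r$. By (i), $\int_{-\theta}^\theta h^\#\le\int_{-\theta}^\theta\tilde h_r$ for $0\le\theta\le\pi$. The function $h^\#$ is a positive superposition of indicators of such intervals, so $\int(h^\#)^2\le\int h^\#\tilde h_r$. By Cauchy–Schwarz,
$$\int_{-\pi}^{\pi} h_r^2\le\int_{-\pi}^{\pi}\tilde h_r^2.\tag{5}$$

For $s>r$, the function $g_r-g_s$ is harmonic outside $f(s\overline{\mathbb D})$. Evaluating it at $\infty$ gives
$$\log c(s)-\log c(r)=\int g_r\,d\mu_s.$$
As $s\downarrow r$, we have $g_r(f(se^{i\theta}))=h_r(\theta)\log(s/r)+O((s-r)^2)$ uniformly, and $\mu_s\to\mu_r$ weakly. This gives Hadamard's formula for the right derivative:
$$\frac{d\log c(r)}{d\log r}=\frac1{2\pi}\int_{-\pi}^\pi h_r^2 .$$
The function $c$ is continuous, since the map $f(w)\mapsto f(sw/r)$ is bi-Lipschitz on $f(r\overline{\mathbb D})$ with constants tending to $1$ as $s\to r$.

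Apply Hadamard's formula to both $f$ and $k$. By (5) and Step 1, $c(r)/(r\Lambda(r))$ is nonincreasing. It tends to $1$ as $r\to0$. ∎

### Sharpness: proof of Theorem 2(c)

We must approximate the Koebe configuration by rational functions while controlling all their critical values.

For $d\ge2$ let $H_d=T_d/T_{d-1}$, where $T_d$ is the Chebyshev polynomial. This function has degree $d$ and only simple poles, and $H_d(x)\sim2x$ at $\infty$. For $x=(w+1/w)/2$,
$$\frac1{H_d(x)}=w\,\frac{1+w^{2d-2}}{1+w^{2d}}\longrightarrow w\quad\text{locally uniformly in }w\in\mathbb D.\tag{6}$$
Differentiating $H_d(\cos\theta)=\cos\theta-\sin\theta\tan((d-1)\theta)$ gives
$$(1-x^2)H_d'=d-(2d-1)xH_d+(d-1)H_d^2 .$$
So a critical point $x_d$ with critical value $v_d$ satisfies
$$x_d=\frac{d+(d-1)v_d^2}{(2d-1)v_d}.$$
Suppose $v_d\to v$ along a subsequence, with $1<|v|\le\infty$. Then $x_d\to(v+1/v)/2\in\hat{\mathbb C}\setminus[-1,1]$. But by (6), $H_d$ has no critical points near that point for large $d$. Hence all critical values of $H_d$ have modulus at most $1+o(1)$.

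Fix $0<b<\rho$ and put
$$R_d(z)=b\,H_d\Big(\cos\frac\pi{2d}+\frac1{2z}\Big).$$
Then $R_d(\infty)=0$, the residue at $0$ is $b$, and for large $d$ all critical values lie in $\rho\mathbb D$.

By (6), $b/R_d\to k^{-1}$ locally uniformly on $k(\mathbb D)$. So the inverse branches $f_d$ of $b/R_d$ fixing $0$ converge to $k$ uniformly near $b\overline{\mathbb D}$. The component of $\{|R_d|\ge1\}$ containing $0$ is $f_d(b\overline{\mathbb D})$.

The parametrized boundary curves converge uniformly. By Radó's theorem [P, §2.3], so do the normalized exterior conformal maps, up to the boundary. The capacities therefore tend to $b\Lambda(b)$. The arcs $\{f_d(be^{i\theta}):|\theta|\le\pi s\}$ have interior harmonic measure $s$, and their exterior harmonic measures at $\infty$ tend to $\Psi_b(s)$. Now let $b\uparrow\rho$. ∎

## 4. Upper bounds in fixed degree

The key fact is that a univalent branch of the inverse of a rational function has only half the Koebe growth exponent.

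**Lemma 6.** *Let $f\in\mathcal S$, and suppose $Q(f(w))=w$ with $Q$ rational of degree $d$. Then*
$$|f(w)|\le \frac{e^{22d}}{1-|w|}.$$

*Proof.* The set $f(\mathbb D)$ is open and relatively closed in $\{|Q|<1\}$, so it is a component of that set. It is simply connected with conformal radius $1$ at $0$. Hence it contains no circle $|z|=t$ with $t>1$.

Fix $w$. We may assume $T:=|f(w)|>1$. Put $c=w/|w|$ and $F=Q-c$. For $1\le t\le T$, let $s(t)$ be the least $s>0$ with $|f(sc)|=t$, and set
$$\psi(t)=1-s(t)=|F(f(s(t)c))|.$$
Then $\psi$ is decreasing, $\psi(1)\le1$, and $\psi(T)\ge1-|w|$.

List the finite zeros and poles of $F$, with multiplicity, as $z_1,\dots,z_N$. They are nonzero and $N\le2d$. Put
$$\sigma(\tau)=\sum_je^{-|\tau-\log|z_j||}.$$
Since $\int_{\mathbb R}\sigma=2N$, the set $\{\sigma>1/5\}$ has measure at most $10N$. Also $\sigma\ge1$ at the points $\log|z_j|$, and $\sigma$ is convex on each complementary interval. So $\{\sigma\le1/5\}\cap[0,\log T]$ consists of at most $N+1$ closed intervals, of total length at least $\log T-10N$.

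Let $[\log t_1,\log t_2]$ be one of them, with $t_1<t_2$. On $t_1\le|z|\le t_2$, factor
$$F(z)=bz^m\prod_j(1-x_j)^{\pm1},$$
where $m\in\mathbb Z$ and $x_j$ is the one of $z/z_j$, $z_j/z$ with smaller modulus. As $\sum|x_j|\le1/5$,
$$\Big|\frac{F(z)}{bz^m}-1\Big|\le\prod_j(1-|x_j|)^{-1}-1\le\frac14 .\tag{7}$$

We claim that $m\ne0$. Otherwise $\psi(t_2)\ge3|b|/4$, while any two values of $Q$ on $|z|=t_2$ differ by at most $|b|/2$. Then $|Q|\le s(t_2)+|b|/2<1$ on this circle. The circle meets $f(\mathbb D)$, so it lies in $f(\mathbb D)$, which is impossible.

If $m\le-1$, then (7) gives
$$\psi(t_2)/\psi(t_1)\le\tfrac53\,t_1/t_2 .\tag{8}$$
If $m\ge1$, then $1\ge\psi(t_2)/\psi(t_1)\ge\frac35t_2/t_1$. The right side of (8) is then at least $1$, so (8) holds again.

Multiplying (8) over the intervals, and using monotonicity of $\psi$ between them, we obtain
$$1-|w|\le\psi(T)\le(5/3)^{N+1}e^{10N}/T\le e^{22d}/T.\qquad∎$$

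By (4), the bound $\Lambda_d(\rho)\le e^{23d}/(1-\rho)$ follows from Lemma 6 when $\rho\ge1/2$. When $\rho\le1/2$ it follows from Koebe's growth theorem.

### The bound $\Lambda_2(\rho)\le1/(1-\rho^2)$

Let $d=2$ and let $p_1$ be $\rho$-univalent. Every $w$ with $|w|>\rho$ has a simple preimage, so both critical values have modulus at most $\rho$. Put
$$\alpha^2=\frac{a_1}{p_1-p_2},\qquad\beta^2=\frac{-a_2}{p_1-p_2},\qquad x=\frac{z-p_2}{z-p_1}.$$
Then $R=\alpha^2(x-1)+\beta^2(1/x-1)$, whose critical values are $-(\alpha\pm\beta)^2$. Thus $|\alpha\pm\beta|^2\le\rho$, and so $|\beta|^2\le\rho$.

For $|w|>\rho$, let $z\in U_1$ solve $R(z)=w$. Then $Y=a_2/(z-p_2)=\beta^2(1/x-1)$ is a root of
$$Y^2-(w+\alpha^2-\beta^2)Y-\beta^2w=0 .$$
Call the other root $\tilde Y$. The numbers $u=(\alpha+\beta)/\sqrt{-w}$ and $v=(\alpha-\beta)/\sqrt{-w}$ lie in $\mathbb D$, and
$$\frac{4Y\tilde Y}{(Y+\tilde Y)^2}=q^2,\qquad q:=\frac{u-v}{1-uv},\qquad\frac{1+q}{1-q}=\frac{1+u}{1-u}\cdot\frac{1-v}{1+v}.$$
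The last two factors have positive real part. So their product is finite and not in $(-\infty,0]$, which means $q^2\notin[1,\infty)$. This excludes $|Y|=|\tilde Y|$.

As $w\to\infty$, $Y$ stays bounded and $\tilde Y$ does not. Hence $|Y|<|\tilde Y|$ for all $|w|>\rho$, and
$$|Y|^2<|\beta^2w|<|w|^2.$$

The function $f$ in (4) is $f(\xi)=\xi/(1-Y/w)$ with $w=\rho/\xi$. It follows that $\operatorname{Re}(f(\xi)/\xi)>1/2$. By Herglotz's theorem,
$$f(\xi)=\int\frac{\xi}{1-\eta\xi}\,dm(\eta)$$
for a probability measure $m$ on the unit circle. Each integrand maps $\rho\overline{\mathbb D}$ onto a disc of radius $\rho/(1-\rho^2)$. Averaging the centres, $f(\rho\overline{\mathbb D})$ lies in a disc of that radius. By (4), $\operatorname{cap}K_1\le|a_1|/(1-\rho^2)$. ∎

### The inequality in Theorem 4

Assume $p_i=0$, and write $a=a_i$ and $M=\sum|a_j|$. Lemma 6, applied to $Q(z)=1/R(az)$, gives
$$1-1/|R(z)|\le e^{22d}|a|/|z|\qquad(z\in\operatorname{int}K_i).\tag{9}$$

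Fix $z_0\in\operatorname{int}K_i$ with $T=|z_0|>0$. We must show $T^d\le C^d|a|M^{d-1}$. By (2) we have $T\le C_0M$, so we may assume $T>4e^{22d}|a|$.

Put $c=R(z_0)/|R(z_0)|$, and write
$$F=R-c=-c\prod_{j=1}^d\frac{z-z_j}{z-p_j},\qquad J(t)=\prod_{j=1}^d\frac{\max(t,|z_j|)}{\max(t,|p_j|)} .$$
Because one pole is at $0$,
$$J(t)\le(t/T)^{d-1}J(T)\qquad(t\ge T).\tag{10}$$

**Upper bound for $J(T)$.** The radial ray from $R(z_0)$ to $\infty$ lifts to an arc in $\operatorname{int}K_i$ from $z_0$ to $0$. On this arc $|F|=|R|-1$. By (9), for each $t\in[T/2,T]$ there is a point $z$ with $|z|=t$ and $|F(z)|\le4e^{22d}|a|/T$.

At this point we have $|z-p_j|\le2\max(T,|p_j|)$ and $|z-z_j|\ge|t-|z_j||$. Also $\max(T,|z_j|)\le T+|t-|z_j||$. Hence
$$J(T)\le\frac{4e^{22d}|a|}T\,2^d\prod_j\Big(1+\frac T{|t-|z_j||}\Big).$$
Take logarithms and average over $t\in[T/2,T]$. Each factor of the product contributes at most $4\int_0^{1/4}\log(1+1/s)\,ds<3$. Thus
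$$J(T)\le4(2e^{25})^d|a|/T.\tag{11}$$

**Lower bound for $J(t)$ at $t=\max(T,8M)$.** For any $p$, the area mean of $1/|z-p|$ over $|z|<t$ is at most $2/t$. So some $z$ in this disc satisfies
$$\frac tM|R(z)|+\frac1d\sum_j\frac t{|z-p_j|}\le4.$$
At this point $|R|\le1/2$, so $|F|\ge1/2$. By the arithmetic–geometric mean inequality,
$$\frac12\le|F(z)|\le2^dJ(t)\prod_j\Big(1+\frac t{|z-p_j|}\Big)\le10^dJ(t).\tag{12}$$

Combining (10), (11) and (12) gives $T^d\le8(20e^{25})^d|a|\,t^{d-1}$. Since $t\le\max(C_0,8)M$, the inequality follows. ∎

## 5. Lower bounds in fixed degree

### An explicit family

Let $n=d-1\ge1$ and fix $b_0\in(0,1)$. For $b\in[b_0,1]$ and small $\varepsilon>0$, put
$$R(z)=\frac\varepsilon z+\frac b{1+z^n}.$$
Let $K$ be the component of $\{|R|\ge1\}$ containing $0$.

The $2d-2$ critical points of $R$ are the roots of $bnz^d+\varepsilon(1+z^n)^2$. As $\varepsilon\to0$, exactly $d$ of them tend to $0$, with $|z|^d\sim\varepsilon/(bn)$. At these points $|R-b|\le A\varepsilon^{n/d}$, where $A=A(d,b_0)$. The other critical points tend to $\infty$, and their critical values tend to $0$. All of this is uniform in $b$.

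**The bound $\Lambda_d(\rho)\ge1/(1-\rho^2)$.** Fix $b=b_0<\rho$. For small $\varepsilon$, all critical values lie in $\rho\mathbb D$. Also $R(\varepsilon y)\to b+1/y$ locally uniformly. The set $\{|b+1/y|>1\}$ is a disc of radius $1/(1-b^2)$ containing $0$, and each compact subset of it lies in $K/\varepsilon$ for small $\varepsilon$. Hence $\Lambda_d(\rho)\ge1/(1-b^2)$. Let $b\uparrow\rho$.

**Sharpness in Theorem 4.** Take $b_0=1/2$ and $b=1-2A\varepsilon^{n/d}$. For small $\varepsilon$, all critical values lie in $\mathbb D$, so $R$ is $d$-good. For $0<x\le\varepsilon^{1/d}/(2A+1)$,
$$R(x)\ge b-x^n+\varepsilon/x\ge1 .$$
So $K$ contains this segment, and $\operatorname{cap}K\ge\varepsilon^{1/d}/(8A+4)$. The residue at $0$ is $\varepsilon$, while $\sum|a_j|=b+\varepsilon\to1$. This completes the proof of Theorem 4. ∎

### Exponential dependence on the degree

Let $\mathcal G_n$ be the set of rational functions $H$ of degree $n$ with $H(x)=x+O(1)$ at $\infty$ and all critical values in $\mathbb D$. Let $W_H$ be the component of $\{|H|>1\}$ containing $\infty$, and put $B(H)=\sup_{W_H}|H'|$.

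By the maximum principle, this supremum is attained at some $x_0\in\partial W_H$. Conjugating by a rotation, we may assume $H(x_0)=1$.

**Adding a pole almost doubles $B(H)$.** Put $y(x)=H'(x_0)(x-x_0)$, fix $\eta>0$, and let
$$H_\varepsilon=H-\frac{\varepsilon^2}{y+\eta\varepsilon}.$$
For small $\varepsilon>0$ this has degree $n+1$, hence $2n$ critical points. As $\varepsilon\to0$, exactly $2n-2$ of them converge to the critical points of $H$, and their critical values converge too.

In the variable $Y=y/\varepsilon$,
$$(H_\varepsilon-1)/\varepsilon\to Y-1/(Y+\eta).$$
So the other two critical values are $1+\varepsilon(-\eta\pm2i)+o(\varepsilon)$, which lie in $\mathbb D$. Thus $H_\varepsilon\in\mathcal G_{n+1}$ for small $\varepsilon$.

For $s>0$, let $x(s)\in W_H$ solve $H=1+s$. Then $y(x(s))=s+O(s^2)$, so $\operatorname{Re}y(x(s))\ge s/(1+\eta)$ on some interval $(0,s_0]$. For $s\ge s_0$, $|y(x(s))|$ is bounded away from zero. Hence, for small $\varepsilon$ and all $s\ge\varepsilon$,
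$$|y(x(s))+\eta\varepsilon|>\varepsilon,\qquad\text{and so}\qquad|H_\varepsilon(x(s))|>1+s-\varepsilon\ge1.$$
Therefore $x(\varepsilon)\in W_{H_\varepsilon}$. Moreover,
$$|H_\varepsilon'(x(\varepsilon))|\to\big(1+(1+\eta)^{-2}\big)B(H).$$
Starting from $H(x)=x$ and taking $\eta$ small, induction gives $\sup_{\mathcal G_n}B\ge2^{n-1}$.

**Inserting a zero.** Let $H\in\mathcal G_{d-1}$, with $x_0$ as above. Take $b<\rho$, both so close to $1$ that the critical values of $H$ lie in $b\mathbb D$. Let $\xi$ be the solution of $H(\xi)=b$ near $x_0$, and put
$$\tilde H(x)=H(x)\frac{x-\xi}{x-\xi-\varepsilon},\qquad R(z)=\tilde H(\xi+1/z).$$
For small $\varepsilon$, the function $R$ has degree $d$, vanishes at $\infty$, and has residue $1$ at $0$.

With $x=\xi+\sqrt\varepsilon\,Y$, we have $(\tilde H-b)/\sqrt\varepsilon\to H'(\xi)Y+b/Y$. So two critical values tend to $b$, and the remaining $2d-4$ tend to those of $H$. For small $\varepsilon$ they all lie in $\rho\mathbb D$.

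Fix $x\in W_H$ and a path in $W_H$ from $x$ to $\infty$. For small $\varepsilon$ we have $|\tilde H|>1$ on this path. So the component of $\{|R|\ge1\}$ containing $0$ also contains $1/(x-\xi)$. A continuum has capacity at least a quarter of its diameter. Letting $x\to x_0$, we get
$$\Lambda_d(\rho)\ge\frac1{4|x_0-\xi|}.$$

Finally, $|x_0-\xi|\sim(1-b)/B(H)$ as $b\to1$. Let $b\uparrow\rho$, then let $\rho\to1$, and then take the supremum over $H$. This gives
$$\liminf_{\rho\to1}(1-\rho)\Lambda_d(\rho)\ge2^{d-2}/4=2^{d-4},$$
which completes the proof of Theorem 3. ∎
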